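\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\supp}{supp}
\newcommand{\CC}{\mathtt{C}}
\newcommand{\Hasse}{\mathscr{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\pairs}{\mathcal{P}_2}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\axiom}[1]{\textnormal{\textbf{(#1)}}}

\title{Realizing Least Common Ancestor Constraints\\ by Closed Sets of Leaves}
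\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A least common ancestor (LCA) constraint asks that the LCA of one pair of leaves lie below the LCA of another pair. Lindeberg, Alfonsson, Moulton, Scholz and Hellmuth proved that a collection $R$ of such constraints is realized by some directed acyclic graph (DAG) precisely if it satisfies two explicit conditions, and precisely if it is realized by a canonical DAG $\cG_R$. This DAG is built from a closure $R^+$ of $R$, and their proof follows the construction of $R^+$ rule by rule.

In this paper, we give a short, self-contained proof of their theorem. We read each constraint as an implication between leaves, so that every pair generates a closed set of leaves, its \emph{hull}. Then $R^+$ is inclusion of hulls, and $\cG_R$ is the Hasse diagram of the hulls. The regularity of the canonical network, the equality of $R^+$ with the classical closure, and a polynomial-time algorithm each follow in a few more lines.
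\end{abstract}

\section{Introduction}

Least common ancestors (LCAs) allow one to describe a rooted tree by statements about its leaves alone. A constraint $(ab,xy)$ says that the LCA of the leaves $a$ and $b$ lies below the LCA of the leaves $x$ and $y$. Aho et al.~\cite{ASSU} showed with their algorithm \textsc{Build} how to decide whether one tree satisfies a given collection of such constraints.

Lindeberg et al.~\cite{LAMSH} recently solved the corresponding problem for directed acyclic graphs (DAGs). They extend a collection $R$ of constraints to its \emph{$+$-closure} $R^+$, and define a \emph{canonical DAG} $\cG_R$ on the equivalence classes of $R^+$. Their main theorem \cite[Thm.~31]{LAMSH} states that three properties are equivalent: $R$ is realizable, $R$ satisfies two conditions \axiom{X1} and \axiom{X2}, and $\cG_R$ realizes $R$. The proof uses three inductions over sequences of inference rules \cite[Thm.~16, Lem.~20 and~23]{LAMSH}, followed by an analysis of the leaves and LCAs of the quotient \cite[Prop.~28]{LAMSH}. Subsequent work on forbidden constraints \cite{EH} and on rooted triples \cite{ELH} builds on the same rules.

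In this paper, we prove the theorem by working with sets of leaves. The constraint $(ab,xy)$ has the following consequence:
\[
\text{every vertex above both $x$ and $y$ is above both $a$ and $b$.}
\]
Call a set of leaves \emph{closed} if it obeys all these implications, and let $\hull{p}$ be the smallest closed set containing the pair $p$. In any realization, the leaves below a vertex form a closed set. Conversely, if the singletons are closed, then the sets $\hull{p}$, ordered by inclusion, form a DAG in which $\hull{p}$ is the LCA of $p$. These two facts give the two directions of the theorem, once we have checked that $R^+$ is just inclusion between the sets $\hull{p}$. No induction over derivations is needed.

The tools are classical. The correspondence between implications and closed sets underlies Armstrong's theory of functional dependencies \cite{Armstrong}; see \cite{Wild} for a survey. Our Proposition~\ref{prop:plus} follows the pattern of the completeness proof for Armstrong's rules. The implication displayed above already appears as one of the partition rules of \textsc{Build} \cite{ASSU}, and the link between unique LCAs and smallest clusters is studied in \cite{HSS,SCHS}. The closest description of $\cG_R$ known to us is due to Hellmuth, Lindeberg and Moulton \cite{HLM}. Using results of \cite{LAMSH}, they show that if $R$ is the full LCA relation of a given DAG $G$, then $\cG_R$ is the Hasse diagram of the clusters of the pairwise LCAs of $G$. What is new here, to our knowledge, is that the clusters are obtained from an arbitrary $R$ before any realization is known, and that this yields the characterization itself. Our proofs rely on none of the cited results.

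The paper is organized as follows. Section~\ref{sec:basics} fixes notation. Section~\ref{sec:real} introduces closed sets, Section~\ref{sec:plus} uses them to describe $R^+$, and Section~\ref{sec:char} proves the characterization (Theorem~\ref{thm:char}). In Sections~\ref{sec:network} and~\ref{sec:classical}, we derive the results of \cite{LAMSH} on the canonical network, on computation and on the classical closure. We close with a short discussion in Section~\ref{sec:outlook}.

\section{Basics}\label{sec:basics}

We use the terminology of \cite{LAMSH}.

\paragraph{Sets and Relations.}
Fix a finite set $X\neq\emptyset$. The elements of $\pairs(X)$ are the sets $ab\coloneqq\{a,b\}$ with $a,b\in X$, including the singletons $aa=\{a\}$. Throughout, $R$ is a binary relation on $\pairs(X)$, and its elements are called \emph{constraints}. We write $p\,R\,q$ for $(p,q)\in R$, and $\tc(R)$ for the transitive closure of $R$. The set $\supp_R$ consists of all $p\in\pairs(X)$ that occur in a constraint, and $\supp_R^+\coloneqq\supp_R\cup\{xx\mid x\in X\}$.

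\paragraph{Graphs.}
All graphs are finite. In a DAG $G$, we write $u\preceq_G v$, and call $v$ an \emph{ancestor} of $u$, if a directed path (possibly of length zero) leads from $v$ to $u$. If also $u\neq v$, we write $u\prec_G v$. The minimal vertices of this order are the \emph{leaves} and the maximal ones are the \emph{roots}. A DAG \emph{on $X$} has leaf set $X$, and a \emph{network} is a DAG with exactly one root. The \emph{cluster} of a vertex $v$ in a DAG on $X$ is $\CC_G(v)\coloneqq\{x\in X\mid x\preceq_G v\}$.

The \emph{Hasse diagram} of a finite poset has an arc from each element to each element it covers. Its ancestor order is the order of the poset. For a family $\fC$ of subsets of $X$, we let $\Hasse(\fC)$ be the Hasse diagram of $(\fC,\subseteq)$, in which a vertex $\{x\}$ is identified with $x$.

\paragraph{Least common ancestors.}
Let $G$ be a DAG on $X$. The \emph{common ancestors} of $p\in\pairs(X)$ are the vertices $v$ with $p\subseteq\CC_G(v)$, and the $\preceq_G$-minimal ones are its \emph{LCAs}. If there is exactly one LCA, it is denoted by $\lca_G(p)$ and said to be \emph{well-defined}. Every common ancestor lies above a minimal one. Hence, $\lca_G(p)$ is well-defined exactly if the common ancestors of $p$ have a smallest element, and in this case every vertex $v$ satisfies
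\begin{equation}\label{eq:lca}
p\subseteq\CC_G(v)\iff\lca_G(p)\preceq_G v.
\end{equation}

\section{Realizability and Closed Sets of Leaves}\label{sec:real}

We first recall the notion of realization from \cite{LAMSH}.

\begin{definition}[Realization]
A DAG $G$ on $X$ \emph{realizes} $R$ if $\lca_G(p)$ is well-defined for each $p\in\supp_R^+$ and each $(p,q)\in R$ satisfies
\begin{itemize}
\item[\axiom{I1}] $\lca_G(p)\prec_G\lca_G(q)$ if $(q,p)\notin\tc(R)$, and
\item[\axiom{I2}] $\lca_G(p)=\lca_G(q)$ if $(q,p)\in\tc(R)$.
\end{itemize}
If such a DAG exists, $R$ is \emph{realizable}.
\end{definition}

Our proof rests on the following notion.

\begin{definition}[Closed sets and hulls]
A set $C\subseteq X$ is \emph{$R$-closed} if, for all $(p,q)\in R$,
\[
q\subseteq C\implies p\subseteq C.
\]
The \emph{hull} $\hull{p}$ of $p\in\pairs(X)$ is the intersection of all $R$-closed sets containing $p$. We put $\fC_R\coloneqq\{\hull{p}\mid p\in\supp_R^+\}$.
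\end{definition}

The set $X$ is $R$-closed, and so is any intersection of $R$-closed sets. Thus, $\hull{p}$ is the smallest $R$-closed set containing $p$. In particular,
\begin{equation}\label{eq:hull}
p\subseteq\hull{q}\iff\hull{p}\subseteq\hull{q},
\qquad\text{and both hold whenever } p\,R\,q.
\end{equation}

\begin{lemma}\label{lem:clusters}
If $G$ realizes $R$, then every cluster of $G$ is $R$-closed. Consequently, for $p,q\in\supp_R^+$, the inclusion $p\subseteq\hull{q}$ implies $\lca_G(p)\preceq_G\lca_G(q)$.
\end{lemma}
\begin{proof}
If $p\,R\,q$ and $q\subseteq\CC_G(v)$, then $\lca_G(p)\preceq_G\lca_G(q)\preceq_G v$ by \axiom{I1}, \axiom{I2} and \eqref{eq:lca}. Hence $p\subseteq\CC_G(v)$, which proves the first statement. For the second, the cluster of $\lca_G(q)$ is $R$-closed and contains $q$. It therefore contains $\hull{q}$, and thus $p$, and \eqref{eq:lca} applies.
\end{proof}

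\section{The $+$-Closure in Terms of Hulls}\label{sec:plus}

The characterization in \cite{LAMSH} is phrased in terms of the following relation.

\begin{definition}[$+$-Closure]
A relation $R'$ on $\pairs(X)$ with $R\subseteq R'$ is \emph{admissible} if it is
\begin{itemize}
\item \emph{reflexive} on $\supp_R^+$, that is, $p\,R'\,p$ for all $p\in\supp_R^+$;
\item \emph{transitive}; and
\item \emph{cross-consistent}, that is, $ac\,R'\,q$, $bd\,R'\,q$ and $ab\in\supp_{R'}$ imply $ab\,R'\,q$, for all $a,b,c,d\in X$ and $q\in\pairs(X)$.
\end{itemize}
The intersection of all admissible relations is the \emph{$+$-closure} $R^+$.
\end{definition}

We now give an explicit formula for $R^+$.

\begin{proposition}\label{prop:plus}
For every relation $R$ on $\pairs(X)$,
\[
R^+=\{(p,q)\mid p,q\in\supp_R^+\text{ and }p\subseteq\hull{q}\}.
\]
\end{proposition}
\begin{proof}
Let $T$ be the right-hand side. By \eqref{eq:hull}, $T$ contains $R$, is reflexive on $\supp_R^+=\supp_T$, and is transitive. It is cross-consistent because $ac\subseteq\hull{q}$ and $bd\subseteq\hull{q}$ give $ab\subseteq\hull{q}$. Thus, $T$ is admissible and $R^+\subseteq T$.

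Conversely, let $R'$ be admissible and fix $q\in\supp_R^+$. Let $C$ be the union of all $r$ with $r\,R'\,q$. For each $p=ab\in\supp_R^+$ we have
\begin{equation}\label{eq:down}
p\subseteq C\iff p\,R'\,q.
\end{equation}
Indeed, ``$\Leftarrow$'' is the definition of $C$. For ``$\Rightarrow$'', there are $c,d\in X$ with $ac\,R'\,q$ and $bd\,R'\,q$, and $ab\in\supp_{R'}$ by reflexivity, so cross-consistency applies.

The set $C$ contains $q$ by reflexivity. It is also $R$-closed: if $r\,R\,r'$ and $r'\subseteq C$, then $r\,R'\,r'\,R'\,q$ by \eqref{eq:down}, and so $r\subseteq C$ by transitivity. Hence $\hull{q}\subseteq C$. By \eqref{eq:down}, $p\,T\,q$ now implies $p\,R'\,q$. So $T$ lies in every admissible relation, that is, $T\subseteq R^+$.
\end{proof}

\section{The Canonical DAG and the Characterization}\label{sec:char}

In this section, we prove the main theorem. Its statement needs two more definitions from \cite{LAMSH}.

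\begin{definition}
The conditions \axiom{X1} and \axiom{X2} on $R$ are:
\begin{itemize}
\item[\axiom{X1}] If $(p,xx)\in R$ with $x\in X$, then $p=xx$.
\item[\axiom{X2}] If $(p,q)\in R$ and $(q,p)\notin\tc(R)$, then $(q,p)\notin R^+$.
\end{itemize}
\end{definition}

\begin{definition}[Canonical DAG]
For $p\in\supp_R^+$, let $[p]$ be the class of all $q$ with $p\,R^+\,q$ and $q\,R^+\,p$. Order these classes by putting $[p]\le[q]$ if $p\,R^+\,q$. The \emph{canonical DAG} $\cG_R$ is the Hasse diagram of this poset, with $[xx]$ renamed $x$ for each $x\in X$.
\end{definition}

If \axiom{X1} fails, the renaming may be ambiguous. Any convention can be used in that case without affecting what follows.

By Proposition~\ref{prop:plus} and \eqref{eq:hull}, the map $[p]\mapsto\hull{p}$ is an isomorphism from the poset of classes onto $(\fC_R,\subseteq)$. The two definitions therefore translate as follows.

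\begin{observation}\label{obs:translate}
Condition \axiom{X1} says that every singleton is $R$-closed, that is, $\hull{xx}=\{x\}$ for all $x\in X$. If it holds, then $\cG_R=\Hasse(\fC_R)$, with $[p]$ identified with $\hull{p}$. Condition \axiom{X2} says that $q\not\subseteq\hull{p}$ for all $(p,q)\in R$ with $(q,p)\notin\tc(R)$.
\end{observation}

The next lemma constructs realizations. The main theorem uses only the case $\fC=\fC_R$; we will add the set $X$ in Section~\ref{sec:network}.

\begin{lemma}\label{lem:hasse}
Suppose that $R$ satisfies \axiom{X1} and \axiom{X2}, and let $\fC\supseteq\fC_R$ be a family of non-empty $R$-closed sets. Then $H\coloneqq\Hasse(\fC)$ is a DAG on $X$ that realizes $R$. Moreover, $\CC_H(C)=C$ for all $C\in\fC$, and $\lca_H(p)=\hull{p}$ for all $p\in\supp_R^+$.
\end{lemma}
\begin{proof}
The order $\preceq_H$ is inclusion, and $\fC$ contains all singletons by \axiom{X1}. So $H$ is a DAG on $X$ with $\CC_H(C)=C$. The common ancestors of $p\in\supp_R^+$ are thus the members of $\fC$ containing $p$. As these are $R$-closed, $\hull{p}$ is the smallest of them, and $\lca_H(p)=\hull{p}$.

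Let $(p,q)\in R$, so that $\hull{p}\subseteq\hull{q}$ by \eqref{eq:hull}. If $(q,p)\notin\tc(R)$, then this inclusion is proper by \axiom{X2}, which gives \axiom{I1}. If $(q,p)\in\tc(R)$, then applying \eqref{eq:hull} along a chain of constraints from $q$ to $p$ yields $\hull{q}\subseteq\hull{p}$, which gives \axiom{I2}.
\end{proof}

\begin{theorem}[{\cite[Thm.~31]{LAMSH}}]\label{thm:char}
Let $R$ be any relation on $\pairs(X)$. Then each of the following statements implies the other two.
\begin{enumerate}
\item[(1)] Some DAG on $X$ realizes $R$.
\item[(2)] Conditions \axiom{X1} and \axiom{X2} hold for $R$.
\item[(3)] The canonical DAG $\cG_R$ realizes $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the translation in Observation~\ref{obs:translate}. Suppose that $G$ realizes $R$. Each singleton is the cluster of a leaf and so is $R$-closed by Lemma~\ref{lem:clusters}. This is \axiom{X1}. If $(p,q)\in R$ and $(q,p)\notin\tc(R)$, then $\lca_G(q)\not\preceq_G\lca_G(p)$ by \axiom{I1}, and so $q\not\subseteq\hull{p}$ by Lemma~\ref{lem:clusters}. This is \axiom{X2}. Hence, (1) implies (2). Lemma~\ref{lem:hasse} with $\fC=\fC_R$ shows that (2) implies (3), and (3) trivially implies (1).
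\end{proof}

\begin{example}
We revisit two relations from \cite{LAMSH}. For $R=\{(ij,ik),(jk,jl),(jl,ik)\}$ on the leaves $i,j,k,l$, the singletons are $R$-closed and
\[
\hull{ij}=\{i,j\},\qquad\hull{jk}=\{j,k\},\qquad\hull{jl}=\{j,k,l\},\qquad\hull{ik}=\{i,j,k,l\}.
\]
Every constraint becomes a proper inclusion, so the Hasse diagram of these four sets and the singletons realizes $R$. For $R=\{(xx,ab),(yy,ab),(ab,xy)\}$ on the leaves $a,b,x,y$, we have $xy\subseteq\hull{ab}$. The last constraint thus violates \axiom{X2}, and $R$ is not realizable.
\end{example}

A DAG $G$ on $X$ \emph{strictly realizes} $R$ if $\lca_G(p)$ is well-defined for each $p\in\supp_R^+$ and $\lca_G(p)\prec_G\lca_G(q)$ for all $(p,q)\in R$. This forces $\tc(R)$ to be asymmetric. When $\tc(R)$ is asymmetric, \axiom{I1} applies to every constraint, so realization and strict realization are the same. Hence, we also obtain the strict version of the theorem (cf.\ \cite[Thm.~33]{LAMSH}).

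\begin{corollary}
Some DAG strictly realizes $R$ if and only if \axiom{X1} and \axiom{X2} hold and $\tc(R)$ is asymmetric. In this case, $\cG_R$ strictly realizes $R$.
\end{corollary}

\section{The Canonical Network: Regularity and Computation}\label{sec:network}

Let $R$ be realizable. Its \emph{canonical network} $\cN_R$ is $\cG_R$ if the latter has one root. Otherwise, it is $\cG_R$ together with a new vertex whose children are the roots of $\cG_R$. A DAG $G$ is \emph{regular} \cite{BSS} if $v\mapsto\CC_G(v)$ is an isomorphism onto the Hasse diagram of its clusters. It is \emph{phylogenetic} if no vertex has exactly one child and at most one parent.

\begin{proposition}[{cf.\ \cite[Prop.~28 and~37]{LAMSH}}]\label{prop:network}
If $R$ is realizable, then $\cN_R=\Hasse(\fC_R\cup\{X\})$. Both $\cG_R$ and $\cN_R$ are regular and phylogenetic, realize $R$, and have $\hull{p}$ as the unique LCA of each $p\in\supp_R^+$.
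\end{proposition}
\begin{proof}
If $\cG_R=\Hasse(\fC_R)$ has one root, then this root contains every singleton and equals $X$. Otherwise $X\notin\fC_R$, and adding $X$ creates just the arcs from $X$ to the roots of $\cG_R$. This proves the formula for $\cN_R$, and so Lemma~\ref{lem:hasse} applies to both DAGs. They are regular because each vertex is its own cluster. For the same reason no vertex has exactly one child, since it would have the same cluster as that child.
\end{proof}

Hulls can be computed by forward chaining, the standard procedure for functional dependencies \cite{BB}. This gives the polynomial-time result \cite[Thm.~38]{LAMSH} with an explicit bound.

\begin{theorem}
Put $n=|X|$, $m=|R|$ and $s=|\supp_R^+|$. One can compute $R^+$ and decide whether $R$ is realizable in $O(s(n+m))$ time. If it is, $\cG_R$ and $\cN_R$ can be built in $O(s^3)$ further time. Both bounds are polynomial in $n$.
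\end{theorem}
\begin{proof}
To find $\hull{q}$, start with $C=q$. While some $(r,r')\in R$ has $r'\subseteq C$ and $r\not\subseteq C$, replace $C$ by $C\cup r$. The set $C$ stays inside $\hull{q}$ and ends up $R$-closed, so it ends up equal to $\hull{q}$. A constraint $(r,r')$ needs to be inspected only when an element of $r'$ enters $C$, that is, at most twice. One hull therefore takes $O(n+m)$ time.

With the $s$ hulls stored as bit vectors, Proposition~\ref{prop:plus} gives $R^+$ in $O(s^2)$ time, and $s$ graph searches give $\tc(R)$ in $O(s(s+m))$ time. Both are within the bound, as $s\le n+2m$. One pass through $R$ then tests \axiom{X1} and \axiom{X2}. The arcs of the Hasse diagrams are found by examining all triples of vertices. Finally, $s\le n^2$ and $m\le n^4$.
\end{proof}

\section{The Classical Closure}\label{sec:classical}

For a DAG $G$ on $X$, let $\trianglelefteq_G$ consist of all $(p,q)$ for which both LCAs are well-defined and $\lca_G(p)\preceq_G\lca_G(q)$. The \emph{classical closure} $\cl(R)$ of a realizable relation $R$ is the intersection of the relations $\trianglelefteq_G$ over all DAGs $G$ that realize $R$. In the next proof, the device for making an LCA undefined is taken from \cite[Lem.~43]{LAMSH}.

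\begin{theorem}[{cf.\ \cite[Thm.~44]{LAMSH}}]
If $R$ is realizable, then some network $N$ realizes $R$ and satisfies ${\trianglelefteq_N}=R^+$. Moreover, $\cl(R)=R^+$.
\end{theorem}
\begin{proof}
Start with $\cN_R$. For each $ab\notin\supp_R^+$ (so $a\neq b$), add two new vertices, each with the root as its only parent and with $a$ and $b$ as its only children. The result is a network $N$ on $X$ in which the order of the old vertices is unchanged. Both vertices added for $ab$ are LCAs of $ab$, so $\lca_N(ab)$ is not well-defined. A new vertex can be a common ancestor of $p\in\supp_R^+$ only if $p$ is a singleton, whose LCA is always its leaf. Hence, $\lca_N(p)=\hull{p}$ still holds for all $p\in\supp_R^+$. It follows that $N$ realizes $R$ and, by Proposition~\ref{prop:plus} and \eqref{eq:hull}, that ${\trianglelefteq_N}=R^+$.

In particular, $\cl(R)\subseteq R^+$. The reverse inclusion is Lemma~\ref{lem:clusters} combined with Proposition~\ref{prop:plus}.
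\end{proof}

Since $N$ realizes the transitive relation $\trianglelefteq_N$, the relation $\cl(R)$ is itself realizable. The closure axioms can be read off from Proposition~\ref{prop:plus}. We have $R\subseteq R^+$. Enlarging $R$ can only enlarge $\supp_R^+$ and the hulls, which gives monotonicity. Finally, $R$ and $R^+$ have the same closed sets and $\supp_{R^+}^+=\supp_R^+$, which gives idempotency.

\section{Discussion and Outlook}\label{sec:outlook}

We have shown that realizability by a DAG is a question about the $R$-closed subsets of $X$: the singletons must be closed, and each constraint $(p,q)$ that is required to be strict must be witnessed by a closed set containing $p$ but not $q$. We end with two remarks.

\paragraph{Larger sets of leaves.}
In the proof of Theorem~\ref{thm:char}, the fact that $p$ and $q$ have at most two elements is used only in Proposition~\ref{prop:plus}, that is, to translate $R^+$ into hulls. If the conditions and the canonical DAG are defined as in Observation~\ref{obs:translate}, then Lemmas~\ref{lem:clusters} and~\ref{lem:hasse} and Theorem~\ref{thm:char} hold, with the same proofs, for constraints between the LCAs of arbitrary non-empty subsets of $X$.

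\paragraph{Other types of constraints.}
We have not treated the incomparability constraints of \cite[Sec.~8]{LAMSH} or the forbidden constraints of \cite{EH}. The latter involve a fourth inference rule, which can force two LCAs to coincide. It would be interesting to see how far closed sets shorten the proofs in that setting and for the triple problems of \cite{ELH}.

\end{document}
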